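\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teoprin}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{H\"older stability for central translations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Correa and Pujals states that an invariant oriented line bundle $E$ over a transitive set is hyperbolic if, under a translation of size $s$ in the direction of $E$, the set has a continuation at distance $O(s^\alpha)$ with $\alpha>1/2$. We give a one-page proof. For a single small $s$, the displacement of the continuation solves a scalar inequality, and its sign along a dense orbit decides between contraction and expansion.

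The original proof uses an identity that does not follow from the stated hypotheses, and we show that without it the theorem is false. Our proof needs that identity only up to an error $o(s)$.
\end{abstract}

\section{Introduction}

The stability conjecture asks whether hyperbolicity is the only source of structural stability. R. Ma\~n\'e \cite{Ma88} proved that it is in the $C^1$ topology. In higher regularity the question becomes more accessible if one controls the distance from the conjugacy to the identity. When this distance is at most proportional to the size of the perturbation, hyperbolicity was obtained by J. Franks \cite{Fr72} and J. Guckenheimer \cite{Gu72} in the $C^1$ topology, and by Ma\~n\'e \cite{Ma75} in the $C^r$ topology. Building on the work of S. Tikhomirov \cite{Ti} on H\"older shadowing, J. Correa and E. Pujals \cite{CP} considered a H\"older bound instead, for one family of perturbations pushing along an invariant line bundle. The purpose of this note is to simplify the proof of their main theorem and to correct its statement.

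Let $f$ be a $C^r$ diffeomorphism, $r\geq2$, of a smooth Riemannian manifold $M$. Let $\La$ be a compact invariant set that is transitive, meaning that $\omega(z)=\La$ for some $z\in\La$. Let $E\subset T_\La M$ be a $Df$-invariant line bundle. We use the following notions.

\begin{enumerate}
\item The map $f$ \emph{preserves an orientation of $E$} if $E$ has a continuous unit section $X^E$ and $Df_xX^E(x)=a(x)X^E(f(x))$ with $a>0$. The function $a$ is then continuous.

\item An \emph{$E$-coordinate} is a continuous field $\ell$ of linear forms on $T_\La M$ with $\ell(X^E)=1$. We fix one. The choice made in \cite{CP} is $\ell=\langle X^E,\cdot\rangle$.

\item An \emph{$E$-translation} of $f$ is a family $f_s=\psi_s\circ f$, where $\psi_s$ is the flow of a $C^r$ vector field $X$ such that $\ell(X)>0$ on $\La$.

\item The set $\La$ is \emph{$\alpha$-stable} under this family if there is $C>0$ such that, for all small $s$, some map $\varphi_s:\La\to M$ satisfies
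\[
\varphi_s\circ f=f_s\circ\varphi_s,\qquad d(\varphi_s(x),x)\leq C|s|^\alpha\quad\text{for all }x\in\La .
\]
We do not ask $\varphi_s$ to be continuous, injective or unique.

\item The \emph{displacement} of $\varphi_s$ is $v_s(x)=\exp_x^{-1}\varphi_s(x)$, and its \emph{shear} is
\[
\sigma_s(x)=\ell\big(Df_xv_s(x)\big)-a(x)\,\ell\big(v_s(x)\big).
\]
The shear is \emph{negligible} if $\sup_\La|\sigma_s|=o(s)$ as $s\to0^+$.

\item The set $\La$ is \emph{$E$-hyperbolic} if $\|Df^n|_{E(x)}\|\to0$ for all $x\in\La$, or $\|Df^{-n}|_{E(x)}\|\to0$ for all $x\in\La$, as $n\to+\infty$.
\end{enumerate}

Apart from the freedom in item 2 and the shear in item 5, these are the notions of \cite{CP}.

\begin{teoprin}\label{main}
Let $f$ be a $C^r$ diffeomorphism, $r\geq2$, and let $\La$ be a compact invariant transitive set with an invariant line bundle $E$, an orientation of which is preserved by $f$. If $\La$ is $\alpha$-stable under some $E$-translation, with $\alpha>1/2$ and negligible shear, then $\La$ is $E$-hyperbolic. Moreover, the convergence in item 6 is uniform and exponential.
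\end{teoprin}

Theorem 1 of \cite{CP} is printed with no condition on the shear, but its proof takes $\sigma_s$ to be zero. This is the identity
\[
\langle X^E(x_{i+1}),Df_{x_i}u_i(s)\rangle=a_i\hat u_i(s)
\]
in the proof of \cite[Proposition 2.1]{CP}. It does not follow from the invariance of $E$, and no other argument can close the gap.

\begin{teoprin}\label{counter}
Without the condition on the shear, Theorem \ref{main} is false, and so is \cite[Theorem 1]{CP} as printed. There is an analytic counterexample with $\La=M=\T^2$, $\ell=\langle X^E,\cdot\rangle$, $X=X^E$ and $\alpha=1$, in which each $\varphi_s$ is an isometry.
\end{teoprin}

Thus we do not prove the printed statement, which cannot be proved. We prove it under a weaker form of the assumption that its proof uses, so Theorem \ref{main} covers every case in which the original argument is valid.

This assumption is automatic in two natural situations. Write $v_s=\ell(v_s)X^E+v_s'$ with $v_s'\in\ker\ell$. Then $\sigma_s=\ell(Df\,v_s')$, which vanishes if $\ker\ell$ is invariant or if $v_s$ lies in $E$. The first alternative gives the following.

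\begin{coro}\label{compl}
Let $f$, $\La$ and $E$ be as in Theorem \ref{main}. Suppose that $E$ has a continuous invariant complement $F$, and take $\ell$ with kernel $F$. If $\La$ is $\alpha$-stable under some $E$-translation with $\alpha>1/2$, then $E$ is uniformly contracted or uniformly expanded.
\end{coro}

This contains the partially hyperbolic applications in \cite{CP}.

\begin{coro}\label{ph}
Let $M$ be compact, let $2\leq r<\infty$, and let $\La$ be a transitive partially hyperbolic set with a continuous invariant splitting $E^s\oplus E^c_1\oplus\dots\oplus E^c_k\oplus E^u$. Suppose that each $E^c_j$ is a line bundle with an orientation preserved by $f$. Let $\ell_j$ be the $E^c_j$-coordinate that vanishes on the other summands, and let $\alpha>1/2$. Then $\La$ is hyperbolic under either of the following conditions:
\begin{enumerate}
\item[(a)] for each $j$, the set $\La$ is $\alpha$-stable under some $E^c_j$-translation;
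\item[(b)] there is $C>0$ such that every $g$ that is $C^r$-close to $f$ admits $\varphi:\La\to M$ with $\varphi\circ f=g\circ\varphi$ and $\sup_{x\in\La}d(\varphi(x),x)\leq C\,d_{C^r}(f,g)^\alpha$.
\end{enumerate}
\end{coro}

Indeed, under (a), Corollary \ref{compl} lets us add each $E^c_j$ either to $E^s$ or to $E^u$. To see that (b) implies (a), take a smooth vector field $X$ so close to $X^{E^c_j}$ on $\La$ that $\ell_j(X)>0$. Its flow satisfies $d_{C^r}(f,\psi_s\circ f)=O(|s|)$.

The second alternative applies to skew-products $H(x,t)=(h(x),g(x,t))$ on $N\times\R$, with the product metric, the vertical bundle $E$ and $\ell=dt$. Here $E$ need not have an invariant complement.

\begin{coro}
Let $\La$ be a compact invariant transitive set of a $C^2$ skew-product $H$, with $\partial_tg>0$ on $\La$. Suppose that $\La$ is $\alpha$-stable under $H_s=(h,g+s)$, with $\alpha>1/2$, and that each $\varphi_s$ keeps every point in its fibre. Then $\La$ is $E$-hyperbolic.
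\end{coro}

The exponent cannot be lowered to $1/2$. The map $t\mapsto t-t^2$ is used in \cite{CP} to show this for $s\geq0$. For both signs of $s$, take $f(x,y,z)=(x+y^2-z^2,y,z)$, $\La=\{0\}$ and $X=X^E=\partial_x$. Since $Df_0$ is the identity, there is no shear and no hyperbolicity. Yet $f_s$ fixes $(0,0,\sqrt s)$ when $s\geq0$, and $(0,\sqrt{-s},0)$ when $s\leq0$.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 the counterexample.

\section{H\"older Stability - Proof of Theorem 1}

The proof in \cite{CP}, the only earlier one we know of, goes through the bounded solution property: the equation $v_{i+1}=a_iv_i+w_{i+1}$ is shown to have uniformly bounded solutions for every bounded forcing $w$. This takes a minimax problem on each finite interval, a lemma identifying the worst forcing, a comparison lemma, and an estimate absorbing the nonlinear error into the minimax value. The equation is then solved again with constant forcing to obtain a dichotomy on blocks of iterates, from which $\La$ is split into a contracting and an expanding part.

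None of these steps is needed. The nonlinear error is smaller than the translation, so it can be discarded at the price of turning an equation into an inequality. The conjugacy itself then supplies the only solution we need.

The two remaining tools are not new. The Taylor expansion is that of \cite{CP}. The argument by signs and telescoping products is in \cite{Ti}, where it is credited to ideas of \cite{OPT} and is also used for variable forcing of fixed sign. It reappears in \cite[Lemma 2.4]{CP}. The sign of the displacement is also studied in \cite[Lemma 3.1]{CP}, for continuous conjugacies of skew-products. Our contribution is to apply the sign argument directly to one conjugacy, along one dense orbit.

\begin{prop}\label{ineq}
Under the hypotheses of Theorem \ref{main}, there is a bounded function $u:\La\to\R$ such that
\begin{equation}\label{key}
u(f(x))\geq a(x)u(x)+1\qquad\text{for all }x\in\La.
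\end{equation}
\end{prop}

\begin{proof}
For $x\in\La$, and for small $v\in T_xM$ and $s\in\R$, put
\[
G_x(v,s)=\exp_{f(x)}^{-1}\big(\psi_s(f(\exp_xv))\big).
\]
We have $G_x(0,0)=0$ and $DG_x(0,0)(v,s)=Df_xv+sX(f(x))$. Since $f$ and the flow are $C^2$ and $\La$ is compact, the second derivatives of $G_x$ are bounded near $(0,0)$, uniformly in $x$.

The conjugacy equation reads $v_s(f(x))=G_x(v_s(x),s)$, and $|v_s|\leq Cs^\alpha$ for small $s>0$. By Taylor's formula,
\[
v_s(f(x))=Df_xv_s(x)+sX(f(x))+O(s^{2\alpha}+s^2)
\]
uniformly in $x$. Apply $\ell$ and write $u_s=\ell(v_s)$. Since $2\alpha>1$ and the shear is negligible,
\[
u_s(f(x))=a(x)u_s(x)+s\,\ell\big(X(f(x))\big)+o(s)
\]
uniformly in $x$. Let $c=\frac12\min_\La\ell(X)>0$, and fix one $s>0$ for which the last term is at most $cs$ in absolute value. Then $u=u_s/(cs)$ is bounded and satisfies \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
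Take $u$ from Proposition \ref{ineq}, and $K>1$ with $|u|\leq K$ and $a\leq K$ on $\La$. Put
\[
a_n(x)=a(x)\,a(f(x))\cdots a(f^{n-1}(x))=\|Df^n|_{E(x)}\|,
\]
and choose $z$ with $\omega(z)=\La$. By \eqref{key}, $u(x)\geq0$ implies $u(f(x))\geq1$. Hence, after replacing $z$ by an iterate, either $u\geq1$ on all of $D=\{f^n(z):n\geq0\}$, or $u<0$ on all of $D$. The set $D$ is dense in $\La$, and $f(D)\subset D$.

\medskip
\noindent\emph{Case 1: $u\geq1$ on $D$.} For $x\in D$, inequality \eqref{key} gives
\[
a(x)u(x)\leq u(f(x))-1\leq(1-1/K)\,u(f(x)).
\]
Iterating, $a_n(x)u(x)\leq(1-1/K)^nu(f^n(x))$, and therefore
\[
a_n(x)\leq K(1-1/K)^n.
\]

\noindent\emph{Case 2: $u<0$ on $D$.} For $x\in D$, inequality \eqref{key} gives
\[
a(x)|u(x)|\geq|u(f(x))|+1\geq(1+1/K)\,|u(f(x))|.
\]
The first inequality shows that $|u|\geq1/K$ on $D$. Iterating, $a_n(x)|u(x)|\geq(1+1/K)^n|u(f^n(x))|$, and therefore
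\[
a_n(x)\geq K^{-2}(1+1/K)^n.
\]

Each $a_n$ is continuous and $D$ is dense, so the bound obtained holds on all of $\La$. In Case 1, $E$ is uniformly contracted. In Case 2 it is uniformly contracted by $Df^{-1}$, because $\|Df^{-n}|_{E(x)}\|=1/a_n(f^{-n}(x))$.
\end{proof}

Only one value of $s$ was used. It therefore suffices that $\varphi_s$ exist along a sequence $s\to0^+$, with $\sup|v_s|=o(\sqrt s)$ and $\sup|\sigma_s|=o(s)$ along that sequence.

\section{The Role of the Shear - Proof of Theorem 2}

The idea is that moving the set transversally to $E$ can cancel a translation along $E$.

\begin{proof}[Proof of Theorem \ref{counter}]
On the flat torus $\T^2=\R^2/\mathbb Z^2$, let
\[
f(x,y)=(x+y,\;y+\theta).
\]
For irrational $\theta$, every forward orbit of this map is dense \cite{Fu61}, so $\La=\T^2$ is transitive. The unit field $X^E=\partial_x$ satisfies $Df\,X^E=X^E$. Thus it spans an invariant line bundle $E$ with preserved orientation, and $\|Df^n|_E\|=1$ for all $n\in\mathbb Z$. In particular $\La$ is not $E$-hyperbolic.

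The field $X=\partial_x$ defines the $E$-translation $f_s(x,y)=(x+y+s,\;y+\theta)$. Put $\varphi_s(x,y)=(x,\;y-s)$. Then
\[
\varphi_s(f(x,y))=(x+y,\;y+\theta-s)=f_s(\varphi_s(x,y)),
\]
and $\varphi_s$ moves each point by at most $|s|$. Hence $\La$ is $1$-stable, and all the hypotheses of \cite[Theorem 1]{CP} hold.
\end{proof}

Taking $\theta=0$ and $\La=\{(0,0)\}$ gives a counterexample that does not rely on \cite{Fu61}. In both examples $v_s=-s\,\partial_y$ and $\sigma_s=-s$, so the condition $\sigma_s=o(s)$ in Theorem \ref{main} cannot be relaxed to $\sigma_s=O(s)$.

The choice of coordinate in Corollaries \ref{compl} and \ref{ph} also matters. Consider the partially hyperbolic fixed point of $f(x,y,z)=(x,\,y/2,\,2z)$, and a constant metric with $\langle\partial_x,\partial_y\rangle>0$. For $\ell=\langle X^{E^c},\cdot\rangle$, the stable field $X=\partial_y$ defines an $E^c$-translation. The map $f_s$ fixes $(0,2s,0)$, so the origin is $1$-stable although $E^c$ is neutral. Thus, for a general metric, the central component of $X$ must be measured by projecting along $E^s\oplus E^u$.

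\end{document}
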